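\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short construction of minimal model-universal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jahel and Zucker proved that every locally compact, non-compact Polish group $G$ has a minimal metrizable flow whose invariant measures realize all free probability measure preserving actions of $G$. We give a short proof that uses only textbook results. The flow is a decreasing intersection, and the induction rests on a single operation, which writes a pattern only where it is missing. Invariance of the measure is never used, so the same flow is a model for every free nonsingular action of $G$.
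\end{abstract}

\section{Introduction}

A model for a measurable group action is a continuous action on a compact space which becomes isomorphic to it once a suitable measure is chosen. Spaces of functions on the group supply models readily, but they are far from minimal, and passing to a minimal subflow may lose the measure. Nevertheless, one minimal flow can serve as a model for all free actions at once. This paper gives a short proof of that fact.

Throughout, $G$ is a Polish group which is locally compact but not compact. A \emph{$G$-flow} is a non-empty compact Hausdorff space on which $G$ acts continuously, and a \emph{subflow} is a non-empty closed invariant subset. A flow is \emph{minimal} when all of its orbits are dense. A \emph{Borel $G$-space} is a non-empty standard Borel space with a Borel action of $G$; it is \emph{free} when all stabilizers are trivial.

A \emph{free $G$-system} $(X,\mu)$ consists of a Borel $G$-space and an invariant probability measure under which almost every point has trivial stabilizer. As in \cite{JZ}, we call a metrizable flow $Z$ \emph{model-universal} if each free $G$-system $(X,\mu)$ is isomorphic to $(Z,\nu)$ for some invariant probability measure $\nu$. This means that there are an invariant conull Borel set $X'\subseteq X$ and an equivariant Borel injection $\phi\colon X'\to Z$ with $\phi_*\mu=\nu$.

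\begin{theorem}[Jahel--Zucker \cite{JZ}]\label{Thm:Main}
Every locally compact, non-compact Polish group admits a minimal model-universal flow.
\end{theorem}

For countable groups the theorem is due to Weiss \cite{W}, with later proofs by Elek \cite{E} and Zucker \cite{Z}. Zucker's proof uses strongly irreducible subshifts, adapting a construction of Frisch, Tamuz and Vahidi Ferdowsi \cite{FTVF}, and Jahel and Zucker carried it over to locally compact groups. We keep the outline of \cite{Z, JZ}: add one coordinate at each stage, overwrite near a sparse set of markers, and finish with the Borel--Cantelli lemma.

The main change is in the inductive step. In place of irreducibility we maintain \emph{repairability}: any Borel labelling of a free action can be corrected into the flow without being altered where it already looks legal. The next flow consists simply of the points of the current one in which a given pattern occurs with prescribed bounded gaps. We write this pattern only where it is missing, and this one operation yields both the inductive hypothesis and the measure estimate. There is then no need for flows of marker sets, for a Borel choice of gluings, or for a separate proof of irreducibility. Our flows are also nested, so minimality can be arranged one open set at a time, without $\epsilon$-dense families of patterns or a limit in the space of subflows. Repairability is a Borel relative of several known notions: the map extension property of Meyerovitch \cite{Me}, the retracts of full shifts studied by Poirier and Salo \cite{PS}, and local mending in distributed computing \cite{B}.

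We also work in $L^\infty(G)$ instead of a space of Lipschitz functions. Embedding an action in a space of measurable functions is a classical device (see Mackey \cite{Ma} and Varadarajan \cite{V}). Here it lets us cut and paste along Borel sets, with no smoothing.

The proof gives a stronger statement at no extra cost.

\begin{theorem}\label{Thm:Strong}
There is a minimal metrizable $G$-flow $Z$ with the following property. For every free Borel $G$-space $X$ and every Borel probability measure $\mu$ on $X$, there are an invariant Borel set $X'\subseteq X$ with $\mu(X')=1$ and an equivariant Borel injection $\phi\colon X'\to Z$.
\end{theorem}

For countable $G$, Hartman and Zimhoni \cite{HZ} recently used Zucker's construction to find a minimal model for each free nonsingular action, and a common one for the free stationary actions of a fixed generating random walk. By Theorem~\ref{Thm:Strong}, one flow serves for all free nonsingular actions, and $G$ need not be countable.

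\begin{proof}[Proof of Theorem~\ref{Thm:Main} from Theorem~\ref{Thm:Strong}]
Given a free $G$-system $(X,\mu)$, apply Theorem~\ref{Thm:Strong} to the invariant conull Borel set of points with trivial stabilizer. The measure $\nu=\phi_*\mu$ is invariant, and $\phi$ is an isomorphism from $(X,\mu)$ to $(Z,\nu)$.
\end{proof}

\section{Preliminaries}

Fix a right Haar measure $\lambda$ on $G$. By a \emph{window} we mean a compact symmetric neighborhood of $1_G$; every compact subset of $G$ lies in a window. We need three standard results of descriptive set theory.

\begin{fact}[\cite{K}, 15.6, 15.2 and 12.16]\label{Fact:DST}\leavevmode
\begin{enumerate}
\item Every standard Borel space admits a Borel injection into $[0,1]$.
\item A Borel injection between standard Borel spaces maps Borel sets to Borel sets.
\item An equivalence relation on a Polish space has a Borel transversal if its classes are closed and the saturation of every open set is Borel.
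\end{enumerate}
\end{fact}

Item 3 applies to any closed equivalence relation on a compact metrizable space, since saturations of open sets are then $\sigma$-compact.

\begin{defin}
Let $L=\{z\in L^\infty(G,\lambda): 0\leq z\leq 1\}$, with the weak$^*$ topology and the action
$$(gz)(h)=z(hg).$$
This space is compact and metrizable. The action is jointly continuous because right translation is norm continuous on $L^1(G,\lambda)$. For $n\leq\omega$, we view points of the flow $L^n$ as functions $G\to[0,1]^n$ modulo null sets; $L^0$ is a single point.

Two points of $L^n$ \emph{agree on} a compact set $K\subseteq G$ if they are equal almost everywhere on $K$. Note that if $y$ and $z$ agree on $Kg$, then $gy$ and $gz$ agree on $K$. For $V\subseteq L^n$, put
$$[V]_K=\{z\in L^n: z\text{ agrees on $K$ with some }v\in V\}.$$
\end{defin}

If $V$ is closed, then so is $[V]_K$, because $V$ is compact and $z\mapsto \chi_K z$ is continuous. As $K$ grows, the closed sets $[u]_K:=[\{u\}]_K$ decrease to $\{u\}$. By compactness, every neighborhood of $u$ therefore contains $[u]_K$ for all large enough windows $K$.

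\begin{defin}
A \emph{labelling} of a Borel $G$-space $X$ is a Borel map $f\colon X\to[0,1]^n$, where $n\leq\omega$. It induces a map
$$\widehat f\colon X\to L^n,\qquad \widehat f(x)(g)=f(gx),$$
which is equivariant, and is Borel by Fubini's theorem. Given $Y\subseteq L^n$, we call $f$ a \emph{$Y$-labelling} if $\widehat f(X)\subseteq Y$.
\end{defin}

If $f$ is injective, then so is $\widehat f$. Hence by Fact~\ref{Fact:DST}, every Borel $G$-space can be identified with an invariant Borel subset of $L$. This also confirms that its points with trivial stabilizer form a Borel set, as the points of $L$ with non-trivial stabilizer form a $\sigma$-compact set.

We turn to markers. Let $X$ be a free Borel $G$-space and $Q$ a window. Call $S\subseteq X$ \emph{$Q$-separated} if $Qs\cap S=\{s\}$ for all $s\in S$. In that case the action map $(g,s)\mapsto gs$ is injective on $P\times S$ whenever $P^{-1}P\subseteq Q$.

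The next lemma is a version, for free actions, of the cross-section theorems of Kechris \cite{K92} and Slutsky \cite{S} that are quoted in \cite{JZ}. For completeness we include the usual argument for the free case (compare \cite[Theorem 4.2]{KPV}).

\begin{lemma}\label{Lem:Section}
For every free Borel $G$-space $X$ and every window $Q$, there is a $Q$-separated Borel set $S\subseteq X$ with $Q^2S=X$.
\end{lemma}

\begin{proof}
Regard $X$ as an invariant Borel subset of $L$. A point $x\in X$ is moved by every $g$ in the compact set $Q^2\setminus\mathrm{Int}(Q)$, so it has a compact neighborhood $B\subseteq L$ with $gB\cap B=\emptyset$ for all such $g$. For $b,b'\in B$, the conditions $b'\in Q^2b$ and $b'\in Qb$ are thus equivalent, and they define a closed equivalence relation on $B$. Intersecting a Borel transversal with $X$, we get a $Q^2$-separated Borel set $T\subseteq X$ with $B\cap X\subseteq QT$.

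Countably many of these neighborhoods cover $X$. So there are $Q^2$-separated Borel sets $T_i\subseteq X$ with $X=\bigcup_{i<\omega}QT_i$. Put
$$S_i=T_i\setminus\bigcup_{j<i}QS_j,\qquad S=\bigcup_{i<\omega}S_i.$$
These sets are Borel by induction, since the action map is injective on each $Q\times T_j$. The set $S$ is $Q$-separated, and $T_i\subseteq QS$ for every $i$. Hence $Q^2S=X$.
\end{proof}

Non-compactness of $G$ enters only in the following proposition. Its pigeonhole argument appears, for countable groups, in \cite[Lemma 4.1]{HZ}. For us it matters that $F$ is chosen before $X$ and $\mu$.

\begin{prop}\label{Prop:Markers}
For every window $P$ and $\epsilon>0$, there is a window $F$ with the following property. For every free Borel $G$-space $X$ and Borel probability measure $\mu$ on $X$, there is a Borel set $C\subseteq X$ such that the action map is injective on $P\times C$, and
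$$FC=X,\qquad \mu(PC)\leq\epsilon.$$
\end{prop}

\begin{proof}
As $G$ is not compact, there is a finite $H\subseteq G$ with $|H|\geq1/\epsilon$ such that the sets $Ph$, $h\in H$, are pairwise disjoint. Take a window $Q\supseteq H\cup(PH)^{-1}PH$, and put $F=Q^3$.

Given $X$ and $\mu$, take $S$ as in Lemma~\ref{Lem:Section}. The action map is injective on $PH\times S$, so the sets $PhS$, $h\in H$, are Borel and pairwise disjoint. Choose $h\in H$ with $\mu(PhS)\leq\epsilon$ and let $C=hS$. Then the action map is injective on $P\times C$, and $X=Q^2h^{-1}C\subseteq FC$.
\end{proof}

\section{Repairable flows}

This section contains the inductive step. Here $n<\omega$.

\begin{defin}
Let $K$ be a window. A subflow $Y\subseteq L^n$ is \emph{$K$-repairable} if for every free Borel $G$-space $X$ and every labelling $f\colon X\to[0,1]^n$, there is a $Y$-labelling $f'$ of $X$ such that
$$f'(x)=f(x)\quad\text{whenever}\quad\widehat f(x)\in[Y]_K.$$
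We call $Y$ \emph{repairable} if it is $K$-repairable for some window $K$.
\end{defin}

The property persists when $K$ is enlarged. The flow $L^0$ is trivially repairable. If $Y\subseteq L^n$ is repairable, then so is $Y\times L\subseteq L^{n+1}$: repair the first $n$ coordinates and keep the last.

\begin{prop}\label{Prop:Step}
Let $Y\subseteq L^n$ be a repairable subflow, let $U\subseteq L^n$ be an open set meeting $Y$, and let $\epsilon>0$. Then there is a subflow $Y'\subseteq Y$ such that:
\begin{enumerate}
\item Every orbit in $Y'$ meets $U$.
\item For every free Borel $G$-space $X$ and Borel probability measure $\mu$ on $X$, each $Y$-labelling of $X$ coincides with some $Y'$-labelling outside a set of measure at most $\epsilon$.
\item $Y'$ is repairable.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $u\in Y\cap U$, represented by a Borel function $G\to[0,1]^n$. Choose a window $K$ such that $Y$ is $K$-repairable and $[u]_K\subseteq U$. Let $F$ be given by Proposition~\ref{Prop:Markers} for $P=K^3$ and $\epsilon$. Put
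$$V=Y\cap[u]_K,\qquad R=FK^4,\qquad Y'=\{y\in Y: Gy\subseteq RV\}.$$
The set $Y'$ is invariant, and it is closed because $RV$ is compact. Every orbit in $Y'$ meets $V\subseteq U$, which gives item 1.

Now let $f\colon X\to[0,1]^n$ be any labelling of a free Borel $G$-space, and let $\mu$ be any Borel probability measure on $X$. Take $C$ as in Proposition~\ref{Prop:Markers}, and set
$$A=\{x\in X:\widehat f(x)\in[V]_{K^2}\},\qquad C'=\{c\in C: Fc\not\subseteq RA\}.$$
Thus $A$ is the set of places where the pattern $u|_K$ already occurs with a legal margin, and $C'$ is the set of markers near which such occurrences are lacking. The set $C'$ is Borel: by equivariance, $Fc\subseteq RA$ holds exactly when $\widehat f(c)$ lies in the closed set $\bigcap_{g\in F}g^{-1}R[V]_{K^2}$. We have
\begin{equation}\label{Eq:Cover}
X=R(A\cup C')\qquad\text{and}\qquad K^2A\cap K^2C'=\emptyset.
\end{equation}
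The first holds because the sets $Fc$, $c\in C$, cover $X$, and each lies in $RA$ or in $RC'$. The second holds because $c\in K^4A$ implies $Fc\subseteq RA$.

We now write $u$ at the points of $C'$ and then repair. Define
$$f_1(kc)=u(k)\quad\text{for }k\in K^2,\ c\in C',\qquad f_1=f\quad\text{outside }K^2C'.$$
This is well defined and Borel, as the action map is injective on $K^2\times C'$. Since $Y$ is $K$-repairable, there is a $Y$-labelling $f_2$ with $f_2(x)=f_1(x)$ whenever $\widehat f_1(x)\in[Y]_K$.

We claim that $f_2$ is a $Y'$-labelling. Let $a\in A\cup C'$. Then $\widehat f_1(a)$ agrees on $K^2$ with some $v\in V$. Indeed, for $a\in C'$ we can take $v=u$, and for $a\in A$ we have $f_1=f$ on $K^2a$ by \eqref{Eq:Cover}. For each $k\in K$, it follows that $\widehat f_1(ka)$ agrees on $K$ with $kv\in Y$, and hence that $f_2(ka)=f_1(ka)$. So $\widehat f_2(a)$ agrees on $K$ with $v$, and therefore with $u$. As $\widehat f_2(a)\in Y$, we get $\widehat f_2(a)\in V$. By \eqref{Eq:Cover}, the invariant set $\widehat f_2(X)$ is contained in $RV$, hence in $Y'$. This proves the claim. Taking $X=G$ shows in particular that $Y'$ is non-empty.

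Next, observe that
\begin{equation}\label{Eq:Same}
f_2(x)=f(x)\quad\text{whenever}\quad\widehat f(x)\in[Y]_K\text{ and }x\notin K^3C'.
\end{equation}
For such an $x$ we have $f_1=f$ on $Kx$, so $\widehat f_1(x)\in[Y]_K$ and $f_2(x)=f_1(x)=f(x)$. If $f$ is a $Y$-labelling, then \eqref{Eq:Same} gives $f_2=f$ outside $K^3C$. Since $\mu(K^3C)\leq\epsilon$, item 2 follows.

For item 3, let $f$ be arbitrary again. Fix a window $K'\supseteq K^2R^{-1}FK^3$, independently of $X$ and $f$. Suppose that $\widehat f(x)$ agrees on $K'$ with some $y\in Y'$. Given $g\in FK^3$, the definition of $Y'$ provides $r\in R$ with $r^{-1}gy\in V$. Since $K^2r^{-1}g\subseteq K'$, the point $\widehat f(r^{-1}gx)$ agrees on $K^2$ with $r^{-1}gy$, so $r^{-1}gx\in A$. We have shown that $FK^3x\subseteq RA$. Therefore no point of $K^3x$ belongs to $C'$; that is, $x\notin K^3C'$. Also $\widehat f(x)\in[Y]_K$, since $K\subseteq K'$. Now \eqref{Eq:Same} gives $f_2(x)=f(x)$, so $Y'$ is $K'$-repairable.
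\end{proof}

\section{A minimal model-universal flow}

We now prove Theorem~\ref{Thm:Strong}. Let $\pi_n\colon L^\omega\to L^n$ be the projection onto the first $n$ coordinates. The space $L^\omega$ has a countable basis of sets that each depend on finitely many coordinates. So we can choose open sets $U_n\subseteq L^{n+1}$ such that the sets $\pi_{n+1}^{-1}(U_n)$, $n<\omega$, form a basis.

Define repairable subflows $Y_n\subseteq L^n$ recursively, starting from $Y_0=L^0$. If $U_n$ meets $Y_n\times L$, let $Y_{n+1}\subseteq Y_n\times L$ be given by Proposition~\ref{Prop:Step} for $Y_n\times L$, $U_n$ and $\epsilon=2^{-n}$. Otherwise let $Y_{n+1}=Y_n\times L$. The subflows $\pi_n^{-1}(Y_n)$ decrease, so
$$Z=\bigcap_{n<\omega}\pi_n^{-1}(Y_n)$$
is a subflow of the metrizable flow $L^\omega$.

\begin{lemma}
The flow $Z$ is minimal.
\end{lemma}

\begin{proof}
Suppose that the basic open set $\pi_{n+1}^{-1}(U_n)$ meets $Z$. Then $U_n$ meets $Y_n\times L$, so every orbit in $Y_{n+1}$ meets $U_n$. Hence every orbit in $Z$ meets $\pi_{n+1}^{-1}(U_n)$.
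\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Strong}]
Let $X$ be a free Borel $G$-space with a Borel probability measure $\mu$. Fix a probability measure $p$ on $G$ equivalent to $\lambda$, and let $\tilde\mu$ be the image of $p\times\mu$ under the action map. (If $\mu$ is invariant, then $\tilde\mu=\mu$.) Fix also a Borel injection $\iota\colon X\to[0,1]$.

Let $f_0$ be the unique $Y_0$-labelling of $X$. Given a $Y_n$-labelling $f_n$, the pair $(f_n,\iota)$ is a $(Y_n\times L)$-labelling. By the choice of $Y_{n+1}$, it coincides with some $Y_{n+1}$-labelling $f_{n+1}$ outside a set of $\tilde\mu$-measure at most $2^{-n}$. Put
$$e_n=(f_n,\iota,\iota,\dots)\colon X\to[0,1]^\omega.$$
Each $e_n$ is an injective $\pi_n^{-1}(Y_n)$-labelling, and $\tilde\mu(\{x:e_{n+1}(x)\neq e_n(x)\})\leq2^{-n}$. By the Borel--Cantelli lemma, the Borel set
$$X_0=\{x\in X:\text{the sequence }(e_n(x))_n\text{ is eventually constant}\}$$
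has $\tilde\mu(X_0)=1$. Define a labelling $e$ by $e=\lim_ne_n$ on $X_0$ and $e=0$ elsewhere. At any two points of $X_0$ it coincides with a single $e_n$, so $e$ is injective on $X_0$. Let
$$X'=\{x\in X: gx\in X_0\text{ for $\lambda$-almost every }g\in G\}.$$
This set is invariant because $\lambda$ is right invariant. By Fubini's theorem it is Borel and $\mu(X')=1$. We check that the equivariant Borel map $\phi=\widehat e\,|_{X'}$ is as required.

If $x\in X'$, then $e_n(gx)\to e(gx)$ for almost every $g$. By dominated convergence, $\widehat e_n(x)\to\phi(x)$ in $L^\omega$. Since $\widehat e_n(x)\in\pi_n^{-1}(Y_n)$ and these closed sets decrease to $Z$, we get $\phi(x)\in Z$.

Finally, suppose that $x,x'\in X'$ and $\phi(x)=\phi(x')$. For almost every $g$, we have both $gx,gx'\in X_0$ and $e(gx)=e(gx')$. Any such $g$ gives $gx=gx'$, so $x=x'$.
\end{proof}

\end{document}
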